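\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{example}{\begin{exmp}\rm}{\end{exmp}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\eproof}{\ $\Box$\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cl}{\mathrm{cl}\,}

\title{Divergent Weights and the Isbell Topology:\\
Infraconsonance Does Not Imply Consonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

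\begin{document}
\maketitle

\begin{abstract}
The open sets of a space $X$ form a complete lattice. The {\em Scott
topology} of this lattice determines the {\em Isbell topology} on the
space $C(X)$ of continuous real functions. We treat four questions about
these two topologies.

{\bf A.} Is every completely regular {\em infraconsonant} space {\em
consonant}? In other words, if the Isbell topology is a group topology,
must it be the compact-open topology? This problem goes back to Dolecki
and Mynard. The answer is no. There is a countable counterexample with one
non-isolated point, and its Isbell topology is a Polish vector topology.
We obtain it by describing the Scott topology through a {\bf divergent
system of weights}.

{\bf B.} What has to be added to obtain consonance? The answer is {\bf
local convexity}.

{\bf C.} How general is the method? A regular space is infraconsonant
exactly when the Scott neighborhoods of its largest open set are generated
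by {\bf Scott continuous submeasures}.

{\bf D.} Is the counterexample due to a shortage of convergent sequences?
Under $\diamondsuit$ there is also a countable {\bf Fr\'echet}
counterexample.
\end{abstract}

\section{Overview of Results}

A compact set $K\subseteq X$ gives an observable property of open sets,
namely that of containing $K$. A space is called consonant when these
properties generate the whole Scott topology of its lattice of open sets.
For such a space the Isbell topology on $C(X)$ is the compact-open
topology, so addition of functions is continuous.

In general the Isbell topology need not be a group topology. Dolecki and
Mynard~\cite{DM} isolated the condition on $X$ which governs the
continuity of addition and named it infraconsonance. It follows from
consonance. Whether it is really weaker for completely regular spaces was
left open in~\cite{DM} and in the sequel by Dolecki, Jordan, and
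Mynard~\cite{DJM}. We show that it is.

The idea comes from Bukatin's thesis~\cite{Bukatin}. There one assigns
weights to pieces of information, measures the distance between two domain
elements by the weight of the information which they fail to share, and
proves that the resulting balls describe the Scott topology. In our case
an open set is described by the points which it contains. If the weights
of the points converge, every ball contains a neighborhood determined by
finitely many points, and nothing new appears. So we let them diverge. We
then choose the topology of $X$ to be one in which a neighborhood of the
limit point may omit any set of finite weight. The balls still describe
the Scott topology, and the triangle inequality gives infraconsonance. But
no compact set carries enough weight to account for a ball.

Section~\ref{sec:defs} collects the definitions, and
Section~\ref{sec:related} reviews earlier work.
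Sections~\ref{sec:central}--\ref{sec:examples} answer question~{\bf A}.
Sections~\ref{sec:convex}, \ref{sec:general}, and~\ref{sec:frechet} deal
with questions {\bf B}, {\bf C}, and {\bf D}. Only
Section~\ref{sec:frechet} goes beyond ZFC.

\section{Main Definitions}\label{sec:defs}

\subsection{Notation}

We put $\N=\{1,2,\ldots\}$ and $[j]=\{1,\ldots,j\}$. Regular and
completely regular spaces are assumed to be $T_1$. Directed families are
non-empty. The lattice of open subsets of $X$ is denoted by $\cO(X)$.

\subsection{Consonance and Infraconsonance}

A family $\cA\subseteq\cO(X)$ is {\em Scott open} if it is upwardly
closed, and every directed family of open sets with union in $\cA$ has a
member in $\cA$. For compact $K\subseteq X$ the family
$\cO_K=\{V\in\cO(X)\mid K\subseteq V\}$ is Scott open.

\begin{definition}
A space $X$ is {\em consonant} if, whenever $\cA$ is Scott open and
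$U\in\cA$, there is a compact $K\subseteq U$ with $\cO_K\subseteq\cA$.
\end{definition}

\begin{definition}
A space $X$ is {\em infraconsonant} if for every Scott open $\cA\ni X$
there is a Scott open $\cB\ni X$, such that $V\cap W\in\cA$ for all
$V,W\in\cB$.
\end{definition}

Each $\cO_K$ is closed under intersections, so consonant spaces are
infraconsonant.

\subsection{Topologies on Function Spaces}

Let $C(X,Y)$ be the set of continuous maps, and let $C(X)=C(X,\R)$. The
{\em Isbell topology} on $C(X,Y)$ has the subbase of all sets
$$[\cA,W]=\{f\mid f^{-1}(W)\in\cA\},$$
where $\cA\subseteq\cO(X)$ is Scott open and $W\subseteq Y$ is open. If
only the families $\cA=\cO_K$ are allowed, we get the {\em compact-open
topology}. Thus the two topologies agree when $X$ is consonant.

A topology on $C(X,Y)$ is {\em splitting} if for every space $T$ and every
continuous $h:T\times X\to Y$ the map $t\mapsto h(t,\cdot)$ is continuous.

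\subsection{Spaces of Ideals}

An {\em ideal} is a family $\cI$ of subsets of $\N$ which is closed under
subsets and finite unions, contains all finite sets, and does not contain
$\N$. It defines the space $X_\cI=\N\cup\{\infty\}$. The points of $\N$
are isolated, and a set $U\ni\infty$ is open iff $\N\setminus U\in\cI$.
Hence the closed sets omitting $\infty$ are exactly the members of $\cI$.
This space is countable, Hausdorff, and zero-dimensional. In particular,
it is completely regular.

\section{Related Work}\label{sec:related}

\subsection{Consonance}

Consonance was introduced by Dolecki, Greco, and Lechicki~\cite{DGL}, who
established it for \v Cech-complete spaces. It also holds for all
$G_\delta$ subspaces of locally compact sober spaces~\cite{BGJL}.
Bouziad used measures which are not carried by compact sets to disprove
consonance~\cite{Bouziad96}, and he studied consonance in connection with
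filters~\cite{Bouziad00}. Outside the consonant spaces the Scott topology
of $\cO(X)$ can behave badly. For instance, He, Dong, and Wang recently
showed that it is not sober when $X$ is the space of rationals~\cite{HDW}.

\subsection{Infraconsonance}

For completely regular $X$, infraconsonance is equivalent to the joint
continuity of addition at $0$ in the Isbell topology~\cite{DM}. It is also
equivalent to the Isbell topology being a vector topology~\cite{DJM}. We
quote these facts to explain the problem; our proofs do not use them.

The closest earlier result is in~\cite{DJM}. There, Scott open families
defined by measures yield splitting group topologies which are strictly
finer than the compact-open topology. Such families account for a part of
the Isbell topology. To settle the problem one has to control {\em all}
Scott open families.

\subsection{Distances from Weights}

Partial metrics are due to Matthews~\cite{Matthews}. Bukatin and
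Scott~\cite{BS} built them on continuous Scott domains with countable
bases from a convergent system of weights, and showed that they induce the
Scott topology. The thesis~\cite{Bukatin} also presents the joint work
with Shorina which replaces weights by bounded valuations. It sets
unbounded measures aside and does not discuss consonance or the Isbell
topology.

The ideals which we use are the analytic P-ideals, whose description by
submeasures is due to Solecki~\cite{Solecki}. The step of passing to a
subsequence with summable weights is the classical Borel--Cantelli
argument. It appears in order-theoretic form in~\cite{BGJ,ST}. Our metric
on functions is the Ky Fan metric for convergence in measure.

\subsection{Our Contribution}

We compute the entire Scott topology of $\cO(X)$ for a class of spaces
which are usually not consonant. This gives completely regular
infraconsonant spaces which are not consonant; we know of no earlier
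example. We then identify the Isbell topology of these spaces and show
that local convexity is exactly what separates the two properties.

\section{Central Construction}\label{sec:central}

\begin{definition}
A {\em weight} is a function $\varphi$ from subsets of $\N$ to
$[0,+\infty]$, such that
\begin{enumerate}
\item $\varphi(\emptyset)=0$, and $0<\varphi(\{n\})<+\infty$ for all $n$;
\item $\varphi(A)\le\varphi(A\cup B)\le\varphi(A)+\varphi(B)$;
\item $\varphi(A)=\sup_j\varphi(A\cap[j])$.
\end{enumerate}
We put $\cI_\varphi=\{A\mid\lim_j\varphi(A\setminus[j])=0\}$ and call
$\varphi$ {\em divergent} if $\N\notin\cI_\varphi$.
\end{definition}

The example to keep in mind is the {\em harmonic weight}
$w(A)=\sum_{n\in A}1/n$. Its ideal consists of the sets of finite weight.

Fix a divergent weight $\varphi$. Then $\cI_\varphi$ is an ideal, and we
write $X_\varphi$ for its space. For an open $U\ni\infty$ and $\epsilon>0$
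define the {\em ball}
$$B(U,\epsilon)=\{V\in\cO(X_\varphi)\mid \infty\in V,\
\varphi(U\setminus V)<\epsilon\}.$$

\begin{theorem}\label{th:scott}
Let $U\in\cO(X_\varphi)$. If $\infty\in U$, the balls $B(U,\epsilon)$ form
a base of Scott open neighborhoods of $U$. If $\infty\notin U$, the
families $\cO_F$ with finite $F\subseteq U$ form such a base. Both $\cap$
and $\cup$ are jointly continuous for the Scott topology. In particular,
$X_\varphi$ is infraconsonant.
\end{theorem}

Denote the set of light points by $L_\delta=\{n\mid\varphi(\{n\})<\delta\}$.

\begin{theorem}\label{th:criterion}
The space $X_\varphi$ is consonant if and only if
$\lim_{\delta\to0}\varphi(L_\delta)=0$.
\end{theorem}

For the harmonic weight every $L_\delta$ is cofinite, so
$w(L_\delta)=+\infty$. This answers question~{\bf A}.

\begin{corollary}\label{cor:main}
The countable completely regular space $X_w$ is infraconsonant and is not
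consonant.
\end{corollary}

We can also say what the Isbell topology is. Let $(Y,d)$ be a metric space
and $f,g\in C(X_\varphi,Y)$. Put
$$E(f,g,\epsilon)=\{n\in\N\mid d(f(n),g(n))\ge\epsilon\}.$$
Call $\epsilon>0$ {\em admissible} for $f,g$ if
$d(f(\infty),g(\infty))<\epsilon$ and $\varphi(E(f,g,\epsilon))<\epsilon$.
Let $\rho(f,g)$ be the infimum of the number $1$ and all admissible
numbers.

\begin{theorem}\label{th:isbell}
The function $\rho$ is a metric which induces the Isbell topology on
$C(X_\varphi,Y)$, and this topology is the finest splitting topology. If
$Y$ is complete and separable, so is $\rho$. On $C(X_\varphi)$ the Isbell
topology is a Polish vector topology.
\end{theorem}

\section{Proofs of Theorems~\ref{th:scott}, \ref{th:criterion},
and~\ref{th:isbell}}\label{sec:proofs}

In this section $X=X_\varphi$ and $\cI=\cI_\varphi$. Conditions 2 and 3
imply that $\varphi$ is countably subadditive, since a finite subset of a
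union lies in finitely many of its terms.

\begin{lemma}[Summation Lemma]\label{lem:sum}
Let $A_k\in\cI$ and $\varphi(A_k)<2^{-k}$ for $k\in\N$. Put
$G_m=\bigcup_{k\ge m}A_k$. Then $G_m\in\cI$, $\varphi(G_m)<2^{1-m}$, and
$\bigcap_m G_m=\emptyset$.
\end{lemma}

\Proof The bound follows from countable subadditivity. The intersection is
empty because every point has positive weight. For $l\ge m$ we have
$$\varphi(G_m\setminus[j])\le\sum_{k=m}^{l}\varphi(A_k\setminus[j])+2^{-l}.$$
Letting first $j$ and then $l$ tend to infinity gives $G_m\in\cI$. \eproof

\subsection{The Scott Topology}

\begin{lemma}\label{lem:ballopen}
Every ball $B(U,\epsilon)$ is Scott open.
\end{lemma}

\Proof It is upwardly closed. Let $V\in B(U,\epsilon)$ be the union of a
directed family $(V_i)$. Some $V_{i_0}$ contains $\infty$, so
$A=X\setminus V_{i_0}\in\cI$. Choose $j$ with
$\varphi(A\setminus[j])<\epsilon-\varphi(U\setminus V)$. Then choose
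$V_i\supseteq V_{i_0}\cup(V\cap[j])$. We get
$$U\setminus V_i\subseteq(U\setminus V)\cup(A\setminus[j]),$$
and hence $V_i\in B(U,\epsilon)$. \eproof

\begin{lemma}\label{lem:openball}
If $\cA$ is Scott open and $\infty\in U\in\cA$, then
$B(U,\epsilon)\subseteq\cA$ for some $\epsilon>0$.
\end{lemma}

\Proof Assume the contrary, and pick $V_k\in B(U,2^{-k})\setminus\cA$. The
sets $A_k=U\setminus V_k$ belong to $\cI$, because $\infty\in V_k$. By the
Summation Lemma, the sets $U\setminus G_m$ are open and increase to $U$.
So $U\setminus G_m\in\cA$ for some $m$. But $U\setminus G_m\subseteq V_m$,
and therefore $V_m\in\cA$, a contradiction. \eproof

If $\infty\notin U$, then $U$ is the directed union of its finite subsets,
which are open. So every Scott open $\cA\ni U$ contains some finite
$F\subseteq U$, and with it all of $\cO_F$. This proves the description of
neighborhoods in Theorem~\ref{th:scott}. The next lemma gives the rest.

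\begin{lemma}
The operations $\cap$ and $\cup$ are jointly continuous.
\end{lemma}

\Proof Fix $U,U'\in\cO(X)$. Suppose $\infty\in U\cap U'$. If
$V\in B(U,\epsilon/2)$ and $V'\in B(U',\epsilon/2)$, then
$V\cap V'\in B(U\cap U',\epsilon)$ by subadditivity. Suppose
$\infty\notin U\cap U'$. Then a basic neighborhood $\cO_F$ of $U\cap U'$
contains $U$ and $U'$ and is closed under intersections. Thus $\cap$ is
continuous. Its continuity at $(X,X)$ is infraconsonance.

If $\infty\notin U\cup U'$ and $F\subseteq U\cup U'$ is finite, then $\cup$
maps $\cO_{F\cap U}\times\cO_{F\cap U'}$ into $\cO_F$. Otherwise we may
assume $\infty\in U$. Put $A=X\setminus U$ and choose $j$ with
$\varphi(A\setminus[j])<\epsilon/2$. For $V\in B(U,\epsilon/2)$ and
$V'\in\cO_{U'\cap[j]}$ we have
$$(U\cup U')\setminus(V\cup V')\subseteq(U\setminus V)\cup(A\setminus[j]).$$
So $V\cup V'\in B(U\cup U',\epsilon)$. \eproof

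\subsection{Compact Sets}

\begin{lemma}\label{lem:compact}
The sets $K_\delta=X\setminus L_\delta$ are compact, and every compact
subset of $X$ lies in one of them.
\end{lemma}

\Proof A member of $\cI$ has only finitely many points of weight at least
$\delta$. So every neighborhood of $\infty$ contains all but finitely many
points of $K_\delta$, and $K_\delta$ is compact.

Suppose that $K$ lies in no $K_\delta$. Then $K$ contains points $n_k$
with $\varphi(\{n_k\})<2^{-k}$. They form an infinite set, which belongs
to $\cI$ by the Summation Lemma. This set is closed and discrete, so $K$
is not compact. \eproof

\noindent{\bf Proof of Theorem~\ref{th:criterion}.}
Let $X$ be consonant and $\epsilon>0$. By Lemmas~\ref{lem:ballopen}
and~\ref{lem:compact} there is $\delta>0$ with
$\cO_{K_\delta}\subseteq B(X,\epsilon)$. For finite $F\subseteq L_\delta$
we have $X\setminus F\in\cO_{K_\delta}$, so $\varphi(F)<\epsilon$. Hence
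$\varphi(L_\delta)\le\epsilon$.

Conversely, assume that the limit is $0$. By Theorem~\ref{th:scott} it is
enough to consider a ball $B(U,\epsilon)$. Choose $\delta$ with
$\varphi(L_\delta)<\epsilon$. The set $U$ contains $\infty$, so it is
closed and $K=K_\delta\cap U$ is compact. If $V\in\cO_K$, then
$\infty\in V$ and $U\setminus V\subseteq L_\delta$. Thus
$\cO_K\subseteq B(U,\epsilon)$. \eproof

\subsection{The Isbell Topology}

A number larger than an admissible one is admissible. The inclusion
$$E(f,h,\epsilon+\epsilon')\subseteq E(f,g,\epsilon)\cup E(g,h,\epsilon')$$
gives the triangle inequality for $\rho$. Since all points have positive
weight, $\rho$-convergence implies pointwise convergence, and $\rho$ is a
metric.

We will use the following observation several times. If
$\rho(f,g)<\epsilon\le1$, then $\epsilon$ is admissible. In this case
$E(f,g,\epsilon)$ is a closed subset of $X$ omitting $\infty$, so it
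belongs to $\cI$.

\begin{lemma}
The metric $\rho$ induces the Isbell topology.
\end{lemma}

\Proof Let $f\in[\cA,W]$, $U=f^{-1}(W)$, and $\rho(f_k,f)\to0$. We show
that $f_k\in[\cA,W]$ for large $k$. If $\infty\notin U$, this follows from
pointwise convergence, since $\cA\supseteq\cO_F$ for a finite
$F\subseteq U$.

Let $\infty\in U$. Choose $\epsilon$ with $B(U,\epsilon)\subseteq\cA$, and
$r>0$ such that $W$ contains the open ball of radius $2r$ around
$f(\infty)$. The set $A=\{n\mid d(f(n),f(\infty))\ge r\}$ is in $\cI$.
Choose $j$ with $\varphi(A\setminus[j])<\epsilon/2$, and put
$\eta=\min(r,\epsilon/2,1)$. For large $k$ we have $\rho(f_k,f)<\eta$, and
$f_k$ maps $(U\cap[j])\cup\{\infty\}$ into $W$. Then
$$U\setminus f_k^{-1}(W)\subseteq(A\setminus[j])\cup E(f_k,f,\eta).$$
So $f_k^{-1}(W)\in B(U,\epsilon)\subseteq\cA$.

In the opposite direction, fix $f$ and $\epsilon>0$. Let $W$ be the open
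ball of radius $\epsilon/2$ around $f(\infty)$. Put $U=f^{-1}(W)$ and
$A=X\setminus U$, and choose $j$ with $\varphi(A\setminus[j])<\epsilon/2$.
Consider those $g\in[B(U,\epsilon/2),W]$ which satisfy
$d(f(n),g(n))<\epsilon$ for all $n\le j$. They form an Isbell neighborhood
of $f$. For each of them $g(\infty)\in W$ and
$$E(f,g,\epsilon)\subseteq(U\setminus g^{-1}(W))\cup(A\setminus[j]).$$
Hence $\epsilon$ is admissible and $\rho(f,g)\le\epsilon$. \eproof

\begin{lemma}
The Isbell topology is the finest splitting topology on $C(X,Y)$.
\end{lemma}

\Proof That it is splitting is well known, and we recall the reason. Let
$h:T\times X\to Y$ be continuous and $h(t,\cdot)\in[\cA,W]$. Consider the
open sets $V$ such that $h(N\times V)\subseteq W$ for some neighborhood
$N$ of $t$. They form a directed family with union $h(t,\cdot)^{-1}(W)$.
So one of them is in $\cA$, and its $N$ is mapped into $[\cA,W]$.

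Now let $\tau$ be a splitting topology and let $H$ be $\tau$-closed. Take
$f$ in the $\rho$-closure of $H$, and $f_k\in H$ with
$\rho(f_k,f)<2^{-k}$. Apply the Summation Lemma to the sets
$E(f_k,f,2^{-k})$. It shows that $f_k\to f$ uniformly on the neighborhood
$X\setminus G_1$ of $\infty$. We also have convergence at each isolated
point.

Let $T=\N\cup\{\omega\}$ be a convergent sequence with its limit. By the
above, the map $h(k,x)=f_k(x)$, $h(\omega,x)=f(x)$ is continuous on
$T\times X$. Therefore $f_k\to f$ in $\tau$, and $f\in H$. So $H$ is
$\rho$-closed. \eproof

\begin{lemma}
If $Y$ is complete and separable, so is $\rho$. On $C(X)$ it induces a
vector topology.
\end{lemma}

\Proof For completeness it suffices to treat sequences with
$\rho(f_k,f_{k+1})<2^{-k}$. Apply the Summation Lemma to the sets
$E(f_k,f_{k+1},2^{-k})$. The open sets $X\setminus G_m$ cover $X$, and the
sequence is uniformly Cauchy on each of them. So it has a continuous
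pointwise limit $f$, and $d(f_m(x),f(x))\le2^{1-m}$ for $x\notin G_m$.
Thus $\rho(f_m,f)\le2^{2-m}$.

For separability, take a countable dense $Y_0\subseteq Y$. Given $f$ and
$\epsilon$, put $A=\{n\mid d(f(n),f(\infty))\ge\epsilon/2\}$ and choose
$j$ with $\varphi(A\setminus[j])<\epsilon$. Let $g:X\to Y_0$ be within
$\epsilon$ of $f$ on $[j]$, and equal outside $[j]$ to a constant within
$\epsilon/2$ of $f(\infty)$. Then $g$ is continuous and
$\rho(f,g)\le\epsilon$. There are countably many functions of this form.

On $C(X)$ the metric is translation invariant, and its balls around $0$
are balanced. It remains to check that they are absorbing. For
$f\in C(X)$ the set $A=\{n\mid |f(n)-f(\infty)|\ge1\}$ is in $\cI$. Choose
$j$ with $\varphi(A\setminus[j])<\epsilon$. The function $f$ is bounded
outside $A\setminus[j]$, so $\rho(tf,0)\le\epsilon$ for all small $t$.
\eproof

These three lemmas prove Theorem~\ref{th:isbell}.

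\section{Examples}\label{sec:examples}

\begin{example}
For the harmonic weight all compact sets are finite, by
Lemma~\ref{lem:compact}. So the compact-open topology on $C(X_w)$ is the
topology of pointwise convergence. The indicator functions of the sets
$\{k,\ldots,2k\}$ converge to $0$ pointwise. These sets have weight above
$1/2$, so the functions do not converge to $0$ in the Isbell topology.
\end{example}

\begin{example}
For $X_w$ the balls come from a partial metric of the form used
in~\cite{Bukatin}. Put $\nu(U)=\exp(-w(\N\setminus U))$ if $\infty\in U$,
and $\nu(U)=0$ otherwise. Define
$$\mu(U)=\frac12\Big(\nu(U)+\sum_{n\in U\cap\N}2^{-n}\Big),\qquad
u(U,V)=1-\mu(U\cap V).$$
The function $\mu$ is strictly increasing, and it is Scott continuous by
Lemma~\ref{lem:ballopen}. The identity
$\nu(U)\nu(V)=\nu(U\cap V)\nu(U\cup V)$ and the monotonicity of $\nu$ give
$$\mu(U)+\mu(V)\le\mu(U\cap V)+\mu(U\cup V).$$
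Applied to $U\cap V$ and $V\cap W$, this yields the partial metric
triangle inequality $u(U,W)\le u(U,V)+u(V,W)-u(V,V)$.

The $u$-balls $\{V\mid\mu(U)-\mu(U\cap V)<\epsilon\}$ are Scott open. For
small $\epsilon$ they lie in any given $\cO_F$ with finite
$F\subseteq U\cap\N$. If $\infty\in U$, then $\nu(U)-\nu(U\cap V)$ equals
$\nu(U)(1-e^{-w(U\setminus V)})$ when $\infty\in V$, and $\nu(U)$ otherwise.
So small $u$-balls also lie in any given $B(U,\eta)$. Thus $u$ induces the
Scott topology.
\end{example}

\begin{example}
The weight $\varphi(A)=\sup_j|A\cap[j]|/j$ gives the ideal of sets of
density zero. Every $L_\delta$ is cofinite and has weight $1$, so we
obtain another counterexample. On the other hand, let $c:\N\to\N$ have
infinite fibers and let $\varphi(A)=\sup_{n\in A}2^{-c(n)}$. Then
$X_\varphi$ is the sequential fan and $\varphi(L_\delta)\le\delta$, so we
recover its consonance.
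\end{example}

\section{Consonance and Local Convexity}\label{sec:convex}

The compact-open topology is locally convex. We show that this is the only
way in which an Isbell topology can be locally convex. The argument adapts
the familiar method of locating the support of a seminorm in $\beta X$.

\begin{theorem}\label{th:convex}
For a completely regular space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is consonant.
\item The Isbell and compact-open topologies agree on $C(X)$.
\item In the Isbell topology on $C(X)$, the zero function has a base of
convex neighborhoods.
\end{enumerate}
\end{theorem}

\Proof The implications $1\Rightarrow2\Rightarrow3$ are clear. Assume 3.

First let $\cA\ni X$ be Scott open. We look for a compact $K$ with
$\cO_K\subseteq\cA$. The sets $[\cB,(-\delta,\delta)]$ with $\cB\ni X$
form a base at $0$. So there are such $\cB$ and $\delta$, and a convex set
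$\Gamma$, with
$$[\cB,(-\delta,\delta)]\subseteq\Gamma\subseteq[\cA,(-1,1)].$$
Call an open set $O\subseteq\beta X$ {\em negligible} if
$X\setminus\cl_{\beta X}O\in\cB$. Let $K$ be the complement in $\beta X$
of the union of all negligible sets. It is compact.

For $z\in\beta X\setminus X$, the sets $X\setminus\cl_{\beta X}O$ with
$O\ni z$ form a directed cover of $X$. One of them lies in $\cB$, so
$z\notin K$. Thus $K\subseteq X$.

Let $V\in\cO_K$ and $V\ne X$. Write $V=V'\cap X$ with $V'$ open in
$\beta X$. Cover the compact set $\beta X\setminus V'$ by negligible sets
$O_1,\ldots,O_n$. Choose continuous $g_i:\beta X\to[0,1]$, vanishing
outside $O_i$, whose sum is $1$ on $\beta X\setminus V'$. The restriction
of $ng_i$ to $X$ vanishes on a member of $\cB$, so it lies in $\Gamma$. By
convexity the restriction $f$ of $g_1+\cdots+g_n$ lies in $\Gamma$. Hence
$f^{-1}((-1,1))\in\cA$. This set is contained in $V$, so $V\in\cA$.

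Now let $\cA$ be Scott open and let $U\in\cA$ be arbitrary. By regularity
$U$ is the directed union of the open sets whose closures lie in $U$. So
there is $U'\in\cA$ with $\cl U'\subseteq U$. The family
$\cA'=\{W\mid W\cap U'\in\cA\}$ is Scott open and contains $X$. By the
first part, $\cO_K\subseteq\cA'$ for some compact $K$.

Put $K'=K\cap\cl U'$, a compact subset of $U$. If $V\in\cO_{K'}$, then
$V\cup(X\setminus\cl U')\in\cO_K$. Therefore $V\cap U'\in\cA$, and
$V\in\cA$. \eproof

\begin{corollary}
The Isbell topology on $C(X_w)$ is a Polish vector topology which is not
locally convex.
\end{corollary}

\section{How General Is the Construction?}\label{sec:general}

\subsection{Infraconsonance via Submeasures}

It is not an accident that our examples come from a measure of missing
information. Every regular infraconsonant space can be described in this
way.

\begin{definition}
A {\em Scott continuous submeasure} on $X$ is an antitone function
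$m:\cO(X)\to[0,1]$, such that $m(X)=0$, $m(U\cap V)\le m(U)+m(V)$, and
$m(\bigcup_iU_i)=\inf_im(U_i)$ for directed families $(U_i)$.
\end{definition}

One should read $m(U)$ as the size of the complement of $U$. The proof
below uses the chaining technique of the Birkhoff--Kakutani metrization
theorem.

\begin{theorem}
A regular space $X$ is infraconsonant if and only if every Scott open
$\cA\ni X$ contains a set $\{U\mid m(U)<\epsilon\}$, where $m$ is a Scott
continuous submeasure and $\epsilon>0$.
\end{theorem}

\Proof If $\cA$ contains such a set, then
$\cB=\{U\mid m(U)<\epsilon/2\}$ is as required for infraconsonance.

Conversely, let $X$ be infraconsonant. Put $\cA_0=\cA$. Choose Scott open
families $\cA_n\ni X$, such that $V\cap W\in\cA_n$ whenever
$V,W\in\cA_{n+1}$. In particular, $\cA_{n+1}\subseteq\cA_n$. Let $m(U)$ be
the infimum of the number $1$ and all sums $\sum_{i=1}^k2^{-n_i}$, taken
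over finite lists
$$U_1\in\cA_{n_1},\ \ldots,\ U_k\in\cA_{n_k}\quad\mbox{with}\quad
U_1\cap\cdots\cap U_k\subseteq U.$$
Then $m$ is antitone, $m(X)=0$, and $m(U\cap V)\le m(U)+m(V)$.

Suppose $m(U)<1$, and take a list with sum less than $1$. Two sets with
the same index $n$ can be replaced by their intersection, with index
$n-1$, without changing the sum. So we may assume $1\le n_1<\cdots<n_k$.
Downward induction on $i$ gives $U_i\cap\cdots\cap U_k\in\cA_{n_i-1}$.
Hence $U\in\cA$.

It remains to check continuity. Let $U$ be the union of a directed family
$(W_j)$, and take any list for $U$. By regularity there are
$V_i\in\cA_{n_i}$ with $\cl V_i\subseteq U_i$. The closed set
$C=\bigcap_i\cl V_i$ lies in $U$. So the sets $H_j=W_j\cup(X\setminus C)$
form a directed cover of $X$. For some $j$ we have
$V_i\cap H_j\in\cA_{n_i}$ for all $i$. The intersection of these $k$ sets
lies in $C\cap H_j\subseteq W_j$. Thus $m(W_j)\le\sum_i2^{-n_i}$, and
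$\inf_jm(W_j)\le m(U)$ follows. The reverse inequality holds because $m$
is antitone. \eproof

\subsection{When a Single Weight Suffices}

An ideal $\cI$ is a {\em P-ideal} if for any $A_1,A_2,\ldots\in\cI$ there
is $A\in\cI$ with all $A_n\setminus A$ finite. It is {\em analytic} if it
is analytic as a subset of the Cantor space. Solecki~\cite{Solecki} proved
that every analytic P-ideal has the form $\cI_\varphi$, where $\varphi$
satisfies the definition of a weight except that points may have weight
zero. Adding $\sum_{n\in A}2^{-n}$ to $\varphi(A)$ removes this exception
and does not change the ideal.

\begin{theorem}
For an analytic ideal $\cI$, the Scott topology of $\cO(X_\cI)$ is first
countable if and only if $\cI=\cI_\varphi$ for a divergent weight
$\varphi$.
\end{theorem}

\Proof One direction is contained in Theorem~\ref{th:scott}. For the
other, let $\cA_1\supseteq\cA_2\supseteq\cdots$ be a base of Scott open
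neighborhoods of $X=X_\cI$. By Solecki's theorem it suffices to show that
$\cI$ is a P-ideal.

Let $A_1\subseteq A_2\subseteq\cdots$ be infinite members of $\cI$. The
open sets $X\setminus(A_n\setminus[j])$ increase to $X$ as $j$ grows. So
we can remove finitely many points from $A_n$ and obtain $B_n$ with
$X\setminus B_n\in\cA_n$.

Suppose that no member of $\cI$ contains $B_n$ for infinitely many $n$.
Then every open neighborhood of $\infty$ meets all but finitely many
$B_n$. It follows that
$$\cA=\{V\in\cO(X)\mid\infty\in V\mbox{ and }V\cap B_n\ne\emptyset
\mbox{ for all }n\}$$
is Scott open. It contains $X$ but none of the sets $X\setminus B_n$, so
it contains no $\cA_n$. This is a contradiction.

Hence some $A\in\cI$ contains $B_n$ for infinitely many $n$. All sets
$A_n\setminus A$ are then finite. \eproof

\section{A Fr\'echet Example}\label{sec:frechet}

The space $X_w$ has no non-trivial convergent sequences. One might hope
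that consonance and infraconsonance agree for spaces whose topology is
determined by compact sets. We show that this cannot be proved in ZFC.

Recall that a space is {\em Fr\'echet} if every point in the closure of a
set is the limit of a sequence from that set. Jensen's principle
$\diamondsuit$ provides sets $T_\delta\subseteq\delta$, $\delta<\omega_1$,
such that for every $T\subseteq\omega_1$ the equality
$T\cap\delta=T_\delta$ holds for stationarily many $\delta$. It is
consistent with ZFC and implies the continuum hypothesis.

\begin{theorem}
Assume $\diamondsuit$. There is an ideal $\cI$, such that $X_\cI$ is
Fr\'echet and infraconsonant, but not consonant.
\end{theorem}

\subsection{The Construction}

Let $\cS$ be the ideal of sets of finite harmonic weight. Enumerate all
subsets of $\N$ as $S_\xi$, $\xi<\omega_1$, and put
$\cF_\delta=\{S_\xi\mid\xi\in T_\delta\}$.

We build increasing chains of countable families
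$\cD_\delta,\cC_\delta\subseteq\cS$, closed under finite unions. Members
of $\cD_\delta$ will be closed discrete sets, and infinite members of
$\cC_\delta$ will converge to $\infty$. We maintain the condition that
$D\cap C$ is finite for all $D\in\cD_\delta$ and $C\in\cC_\delta$.

Both chains start with the family of finite sets, and we take unions at
limit stages. Let $\cI_\delta$ consist of all subsets of members of
$\cD_\delta$. To pass from $\delta$ to $\delta+1$ we make three steps. In
each of them $D_1,D_2,\ldots$ and $C_1,C_2,\ldots$ enumerate the current
families, and afterwards we close these families under finite unions.

\begin{enumerate}
\item Suppose that for all $C\in\cC_\delta$ and $k$ there is
$F\in\cF_\delta\cap\cI_\delta$, disjoint from $C$, with $w(F)<2^{-k}$.
Choose such a set $F_k$ for $C=C_1\cup\cdots\cup C_k$ and $k$. Add
$\bigcup_kF_k$ to the family $\cD$.
\item Suppose that $S_\delta$ lies in no current member of $\cD$. Choose
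$n_k\in S_\delta\setminus(D_1\cup\cdots\cup D_k)$ with $n_k>2^k$. Add
$\{n_k\mid k\in\N\}$ to the family $\cC$.
\item Suppose that $S_\delta\notin\cS$. Choose
$n_k\in S_\delta\setminus(C_1\cup\cdots\cup C_k)$ with $n_k>2^k$. Add
$\{n_k\mid k\in\N\}$ to the family $\cD$.
\end{enumerate}

The choices in steps 2 and 3 are possible because the indicated
differences are infinite. Each added set has finite weight and meets every
member of the opposite family in a finite set. For step 1 this holds
because $F_k\cap C_j$ is always finite, and is empty for $k\ge j$.

Put $\cI=\bigcup_\delta\cI_\delta$, $\cC=\bigcup_\delta\cC_\delta$, and
$X=X_\cI$. Then $\cI\subseteq\cS$ is an ideal, and $C\cup\{\infty\}$ is
compact for every $C\in\cC$. Since $\cI\subseteq\cS$, the proof of
Lemma~\ref{lem:ballopen} shows that the families
$$B_\epsilon=\{V\in\cO(X)\mid\infty\in V,\ w(X\setminus V)<\epsilon\}$$
are Scott open.

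\subsection{Proof of the Theorem}

\begin{lemma}
The space $X$ is Fr\'echet and is not consonant.
\end{lemma}

\Proof If $S\subseteq\N$ has $\infty$ in its closure, then $S\notin\cI$.
By step 2 it contains an infinite member of $\cC$, which converges to
$\infty$.

Let $K$ be compact. It contains no infinite member of $\cI$, so
$w(K\cap\N)$ is finite by step 3. Hence there is a finite
$F\subseteq\N\setminus K$ with $w(F)\ge1$. The set $X\setminus F$ lies in
$\cO_K$ but not in $B_1$. So no $\cO_K$ is contained in $B_1$. \eproof

\begin{lemma}
The space $X$ is infraconsonant.
\end{lemma}

\Proof Let $\cA\ni X$ be Scott open, and put
$\cF=\{F\in\cI\mid X\setminus F\notin\cA\}$. We claim that there are
$C\in\cC$ and $k$, such that no $F\in\cF$ is disjoint from $C$ and has
weight below $2^{-k}$.

Otherwise choose such a set $F(C,k)$ for every pair $C,k$. There is a
closed unbounded set of $\delta$, such that for all $C\in\cC_\delta$ and
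all $k$ the set $F(C,k)$ belongs to $\cI_\delta$ and equals some $S_\xi$
with $\xi<\delta$. By $\diamondsuit$, one of these $\delta$ satisfies
$T_\delta=\{\xi<\delta\mid S_\xi\in\cF\}$.

Step 1 was carried out at this stage. It produced sets $F_k\in\cF$ with
$w(F_k)<2^{-k}$ whose union is in $\cI$. The open sets
$X\setminus\bigcup_{k\ge m}F_k$ increase to $X$, so one of them is in
$\cA$. Then $X\setminus F_m\in\cA$, which contradicts $F_m\in\cF$. This
proves the claim.

Take $\cB=\cO_{C\cup\{\infty\}}\cap B_{2^{-k-1}}$. If $V,W\in\cB$, then
$X\setminus(V\cap W)$ belongs to $\cI$, is disjoint from $C$, and has
weight below $2^{-k}$. So it is not in $\cF$, that is, $V\cap W\in\cA$.
\eproof

\section{Open Problems}

\subsection{Spaces Determined by Compact Sets}

Our Fr\'echet example needs $\diamondsuit$. We do not know whether ZFC
alone yields a completely regular $k$-space which is infraconsonant and
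not consonant. We have no first countable or metrizable example under any
hypothesis.

\subsection{Other Ideals}

Every analytic P-ideal gives an infraconsonant space, and
Theorem~\ref{th:criterion} tells which of these spaces are consonant. It
would be good to have a combinatorial description of all analytic ideals
$\cI$ for which $X_\cI$ is infraconsonant.

\end{document}
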